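\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\loc}{\mathrm{loc}}

\title[Hermitian-Yang-Mills metrics and conifold transitions]{Hermitian-Yang-Mills metrics across conifold transitions, without gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Chuan's two theorems on Hermitian-Yang-Mills metrics along a conifold transition. The first concerns their degeneration on the small resolution. The second asserts their existence on the smoothing, with respect to the balanced metrics of Fu, Li and Yau. We prove the second independently of the first, by a direct argument for slope stability which does not require the bundle to be trivial near the contracted curves.
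\end{abstract}

\maketitle

\section{Introduction}

Our subject is the persistence of Hermitian-Yang-Mills (HYM) metrics when a Calabi-Yau threefold undergoes a conifold transition.

Reid \cite{Reid} proposed to connect Calabi-Yau threefolds of different topology by contractions and smoothings. The basic operation goes back to Clemens \cite{Cl} and Friedman \cite{Fr}. One starts from a compact K\"ahler Calabi-Yau threefold $(\hat X,\omega)$, contracts finitely many disjoint $(-1,-1)$-curves by a map $\pi:\hat X\to X_0$, and deforms the nodal space $X_0$ to smooth threefolds $X_t$.

The $X_t$ need not be K\"ahler. Fu, Li and Yau \cite{FLY} showed that they carry balanced metrics $\tilde\omega_t$, that is, Hermitian metrics with $d(\tilde\omega_t^2)=0$. As $t\to0$ these tend to a balanced metric $\hat\omega_0$ on the smooth locus $X_{0,sm}$. The same metric is the limit, as $a\to0$, of balanced metrics $\hat\omega_a$ on $\hat X$.

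Chuan \cite{Ch} added a holomorphic vector bundle to this picture. Call a bundle \emph{irreducible} if it is not the direct sum of two nonzero holomorphic subbundles. The first main theorem is \cite[Theorem 1.1]{Ch}, with smooth convergence in place of weak $L^p_2$ convergence.

\begin{theorem}\label{main1}
Let $\E$ be an irreducible holomorphic vector bundle on $\hat X$ with $c_1(\E)=0$ which admits a HYM metric with respect to $\omega$. Assume that $\E$ is trivial near the contracted curves. Then there are $a_j\downarrow0$ and HYM metrics $H_{a_j}$ on $\E$ with respect to $\hat\omega_{a_j}$ which converge in $C^\infty_{\loc}(X_{0,sm})$ to a HYM metric $H_0$ with respect to $\hat\omega_0$.
\end{theorem}

The second main theorem is the existence result \cite[Theorem 1.2]{Ch}, with the hypothesis of triviality near the curves removed.

\begin{theorem}\label{main2}
Let $\E$ be an irreducible holomorphic vector bundle on $\hat X$ with $c_1(\E)=0$ which admits a HYM metric with respect to $\omega$. Let $(X_t,\E_t)$ be a smoothing of the pair $(X_0,\pi_*\E)$. Then for all small $t\ne0$ the bundle $\E_t$ is stable and admits a smooth HYM metric with respect to $\tilde\omega_t$.
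\end{theorem}

The balanced condition and the HYM equation are both part of Strominger's system \cite{St}, which is one reason to study them together. With this system in view, Collins, Picard and Yau \cite{CPY} proved the analogue of Chuan's theorem for the tangent bundle. Theorem \ref{main2} contains their existence statement too. The proofs in \cite{Ch} and \cite{CPY} first construct $H_0$ and estimate it near the nodes. They then glue it to a model on $X_t$, invert the linearized equation in weighted spaces, and run a contraction mapping. That method also describes the solution near the vanishing cycles, which ours does not.

We use instead the correspondence between stability and HYM metrics. It is due to Donaldson \cite{Do} and Uhlenbeck and Yau \cite{UY} in the K\"ahler case, and to Li and Yau \cite{LY} in general. In \cite{Ch} it is applied on $\hat X$. To apply it on $X_t$ we have to exclude destabilizing subsheaves. For a suitable metric on $\E_t$, the first Chern form of every subsheaf is nonpositive near the vanishing cycles, so that region can be discarded from the degree inequality. What remains converges to a closed current on $X_{0,sm}$. For cohomological reasons its degree can be computed with $\omega$ in place of $\hat\omega_0$, and then the \emph{given} HYM metric on $\hat X$ forces $\E$ to split. The argument needs neither $H_0$ nor any estimate near the vanishing cycles, and it never has to turn the limit into a sheaf.

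Taking limits of destabilizing subsheaves is a familiar way to prove that stability is open. See Bruasse \cite{Br} and Teleman \cite{Te}, and Pan \cite{Pan} for degenerating metrics on a fixed resolution. The idea of taking a limit of positive currents on $X_t$ and extending it across the curves is suggested, for the different problem of finding balanced metrics, in the introduction of \cite{FLY}. Proposition \ref{compare} below is a version for currents of a comparison of degrees made for sheaves in \cite[Section 4]{Ch}. Our proof of Theorem \ref{main1} follows the scheme of \cite{UY} and takes from \cite{Ch} the use of a reference metric that is flat near the curves. It is shortened by using a resolvent in place of the fractional powers of \cite{UY}.

The plan is as follows.

Section 2 fixes the notation and recalls the facts we quote.

Section 3 compares the degrees defined by $\omega$ and $\hat\omega_0$.

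Section 4 proves Theorem \ref{main1}.

Section 5 proves Theorem \ref{main2}. It uses nothing from Section 4.

\section{Backgrounds}

We write $dd^c=i\partial\db$, and $C,c$ for positive constants which may change from line to line. The rank of $\E$ is $r$, and $H$ is its given HYM metric with respect to $\omega$.

\subsection{Conifold transitions}\label{s:conifold}

Let $\Gamma\subset\hat X$ be the union of the contracted curves, and put $M=\hat X\setminus\Gamma=X_{0,sm}$. A smoothing of $X_0$ is a proper holomorphic map $\X\to\Delta$ from a complex fourfold to a disc, with fibers $X_t$, whose only critical points are the nodes of $X_0$. Near each node it has the form $t=z_1^2+\dots+z_4^2$. We set $\mathbf r=\|z\|$ there, and let $\X^*$ be the complement of the nodes.

By a smoothing of the pair $(X_0,\pi_*\E)$ we mean, in addition, a coherent sheaf $\tilde\E$ on $\X$ which is locally free on $\X^*$ and restricts to $\E$ on $M$. Then $\E_t=\tilde\E|_{X_t}$. In the setting of \cite{Ch}, $\tilde\E$ is locally free on all of $\X$.

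Since $\X^*\to\Delta$ is a submersion, we can identify a neighborhood of $M$ in $\X^*$, smoothly and over $\Delta$, with a neighborhood of $M\times\{0\}$ in $M\times\Delta$. We also identify $\tilde\E$ there with the pullback of $\E$ as a smooth bundle. Both identifications are taken to be the identity at $t=0$. Each compact subset of $M$ is thus a subset of $X_t$ for small $t$. The complex structures of $X_t$ and $\E_t$ converge in $C^\infty_{\loc}(M)$ as $t\to0$, and so do the restrictions of any smooth metric on $\tilde\E|_{\X^*}$. By properness, for each neighborhood $\V$ of the nodes there is a compact $L\subset M$ with
\begin{equation}\label{cover}
X_t\subset L\cup\V\qquad\text{for all small }t.
\end{equation}

\begin{lemma}\label{c1}
For small $t\neq0$ we have $c_1(\E_t)=0$.
\end{lemma}

\begin{proof}
Fix a small $\delta>0$ and let $N=X_t\cap\{\mathbf r<\delta\}$. Each component of $N$ retracts onto a $3$-sphere, so $H^2_c(N)\cong H_4(N)=0$. Hence $H^2(X_t)\to H^2(X_t\setminus N)$ is injective. By \eqref{cover}, over $X_t\setminus N$ the smooth bundle $\E_t$ is a restriction of $\E$.
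\end{proof}

\subsection{The Fu-Li-Yau metrics}

Put $f=\mathbf r^{4/3}$. Up to scale, $dd^cf$ is the Candelas-de la Ossa metric on the cone $\{\sum z_k^2=0\}$. We need only the following features of the construction in \cite{FLY}.

\begin{enumerate}
\item[(B1)] Near each node, $\hat\omega_0$ is a constant multiple of $dd^cf$. On $M$ we have
\[
\hat\omega_0^2=\Psi+d\gamma .
\]
Here $\Psi$ is a smooth closed $4$-form on $\hat X$ which is cohomologous to $\omega^2$ and vanishes near $\Gamma$. The form $\gamma$ is smooth on $M$, and near each node it is a constant multiple of $d^cf\wedge dd^cf$.
\item[(B2)] The metrics $\tilde\omega_t$ are balanced, and $\tilde\omega_t\to\hat\omega_0$ locally uniformly on $M$.
\item[(B3)] The metrics $\hat\omega_a$ are balanced, $[\hat\omega_a^2]=[\omega^2]$ in $H^4(\hat X,\mathbb R)$, and $\hat\omega_a\to\hat\omega_0$ in $C^\infty_{\loc}(M)$.
\end{enumerate}

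Property (B1) is the definition of $\hat\omega_0$. In the notation of \cite[Section 2]{FLY}, $\Psi=\Psi_n$, and $\gamma$ is the constant multiple of $d^c\chi(\mathbf s_n)\wedge dd^cf$ with $d\gamma=C_0n^{2/3}\Phi_n$. Property (B2) holds because $\tilde\omega_t^2$ is an explicit form converging to $\hat\omega_0^2$, plus a correction whose $C^0$ norm is shown in \cite{FLY} to tend to zero. The metrics in (B3) come from the same construction with the resolved conifold in place of the cone \cite{Ch,CPY}. They occur only in Theorem \ref{main1}.

\subsection{The Hermitian-Yang-Mills equation and subsheaves}

Let $V$ be a holomorphic vector bundle with $c_1(V)=0$ over a compact threefold $Y$ with a balanced metric $\alpha$. A metric $K$ on $V$ is HYM if its Chern curvature satisfies $F_K\wedge\alpha^2=0$. The degree of a subsheaf $\F$ is $\deg_\alpha\F=\int_Y iF_u\wedge\alpha^2$, where $u$ is any smooth metric on $\det\F$. The bundle $V$ is stable if $\deg_\alpha\F<0$ for every saturated subsheaf with $0<\operatorname{rank}\F<\operatorname{rank}V$.

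\begin{theorem}[Li-Yau \cite{LY}; see also \cite{LT}]\label{LY}
The bundle $V$ admits a smooth HYM metric with respect to $\alpha$ if and only if it is a direct sum of stable bundles of degree zero.
\end{theorem}

Now let $(V,K)$ be any Hermitian holomorphic bundle over a threefold $Y$, compact or not, and let $\F\subset V$ be a saturated subsheaf of rank $p$. If $\sigma$ is the image in $\Lambda^pV$ of a local generator of $\det\F$, then
\[
P(\F,K)=dd^c\log|\sigma|_K^2
\]
is a globally defined closed real $(1,1)$-current. A change of $K$ changes it by $dd^c$ of a locally bounded global function. It differs from $-iF_u$ by an exact current, so for $Y$ compact and $\alpha$ balanced,
\begin{equation}\label{degree}
\int_YP(\F,K)\wedge\alpha^2=-\deg_\alpha\F .
\end{equation}
The $K$-orthogonal projection $\Pi$ onto $\F$ lies in $L^2_{1,\loc}$, and we have the Chern-Weil formula
\begin{equation}\label{CW}
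P(\F,K)=i\tr(\partial\Pi\wedge\db\Pi)-\tr(\Pi\, iF_K),
\end{equation}
where derivatives are taken with the Chern connection. Indeed, this is the Gauss-Codazzi equation off an analytic set of codimension at least two. It shows that $\log|\sigma|_K^2$ is quasi-plurisubharmonic, so $P(\F,K)$ does not charge that set; see \cite[Chapter V]{Ko} and \cite[Lemma 3.2]{Si}. The first term on the right of \eqref{CW} is a nonnegative $(1,1)$-form. Since $\Pi^*=\Pi$, its trace is a fixed positive multiple of $|\nabla\Pi|^2$.

We use irreducibility in the following form.

\begin{lemma}\label{rigid}
If $\Pi\in L^2_{1,\loc}(M,\operatorname{End}\E)$ satisfies $\Pi^2=\Pi$ and $\nabla_H\Pi=0$, then $\Pi=0$ or $\Pi=I$.
\end{lemma}

\begin{proof}
The endomorphism $\Pi$ is holomorphic on $M$. By Hartogs' theorem it extends across the curve $\Gamma$ to a holomorphic idempotent on $\hat X$. Then $\E=\operatorname{im}\Pi\oplus\ker\Pi$.
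\end{proof}

\section{Comparison of degrees}

We use a classical removable singularity theorem.

\begin{theorem}[Harvey \cite{Ha}]\label{harvey}
Let $Z$ be a closed complex submanifold of dimension less than $k$ in a complex manifold $Y$. A closed positive current of bidimension $(k,k)$ on $Y\setminus Z$ has locally finite mass near $Z$, and its extension by zero is closed.
\end{theorem}

\begin{proposition}\label{compare}
Let $S$ and $T$ be closed real $(1,1)$-currents on $M$ with measure coefficients. Assume that
\begin{enumerate}
\item[(i)] $\int S\wedge\eta=\int T\wedge\eta$ for every smooth closed $4$-form $\eta$ with compact support in $M$;
\item[(ii)] $S\ge-C\omega$ on $M$;
\item[(iii)] $T\ge0$ near $\Gamma$, and $\int_MT\wedge\hat\omega_0^2<\infty$.
\end{enumerate}
Then
\[
\int_MS\wedge\omega^2=\int_MT\wedge\hat\omega_0^2 .
\]
\end{proposition}

\begin{proof}
Fix a smooth function $\chi$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For small $\delta$ put $\chi_\delta=\chi(\mathbf r/\delta)$, extended by $1$ away from $\Gamma$, and set
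\[
\eta_\delta=\Psi+d(\chi_\delta\gamma)=\chi_\delta\,\hat\omega_0^2+d\chi_\delta\wedge\gamma .
\]
By (B1), this is a closed form with compact support in $M$, and it is cohomologous to $\omega^2$ on $\hat X$.

The current $S+C\omega$ is closed and positive, of bidimension $(2,2)$, and $\dim\Gamma=1$. By Theorem \ref{harvey}, the extension of $S$ by zero is a closed current on $\hat X$. Together with (i), this gives
\[
\int_MS\wedge\omega^2=\int_MS\wedge\eta_\delta=\int_MT\wedge\eta_\delta .
\]

The dilation $z\mapsto\delta z$ of the cone multiplies $\hat\omega_0$ by $\delta^{4/3}$, and it pulls $d\chi_\delta\wedge\gamma$ back to $\delta^{8/3}d\chi(\mathbf r)\wedge\gamma$. Hence $|\eta_\delta|_{\hat\omega_0}$ is bounded independently of $\delta$. Moreover $\eta_\delta=\hat\omega_0^2$ outside $\{\mathbf r<2\delta\}$, and by (iii) $T$ has finite mass with respect to $\hat\omega_0$. Now let $\delta\to0$ and use dominated convergence.
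\end{proof}

\section{HYM metrics over $X_0$}

In this section only, $\E$ is assumed trivial on a small open neighborhood $U$ of $\Gamma$.

\subsection{Proof of the first main theorem}

By Theorem \ref{LY}, $\E$ is stable with respect to $\omega$. By (B3) it is stable with respect to each $\hat\omega_a$, so it has HYM metrics $H_a$.

Choose a metric $K_1$ on $\E$ which is flat on $U$. The $\partial\db$-lemma gives $i\tr F_{K_1}=dd^cu$. The metric $K=e^{u/r}K_1$ is still flat on $U$, and $\tr F_K=0$ on $\hat X$. Write $H_a=K(h_a\,\cdot,\cdot)$. With norms, adjoints and derivatives taken with respect to $K$, the HYM equation reads
\begin{equation}\label{hym}
\bigl(F_K+\db(h_a^{-1}\partial h_a)\bigr)\wedge\hat\omega_a^2=0 .
\end{equation}
Its trace says that $\log\det h_a$ is harmonic, hence constant. We rescale $H_a$ so that $\det h_a=1$.

\begin{proposition}\label{C0}
The numbers $\max_{\hat X}\tr h_a$ stay bounded as $a\to0$.
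\end{proposition}

\begin{proof}
Suppose that $m_j=\max\tr h_j\to\infty$, where $h_j=h_{a_j}$, $\hat\omega_j=\hat\omega_{a_j}$ and $a_j\to0$. Multiplying \eqref{hym} by $h_j$ and taking the trace gives
\[
dd^c\tr h_j\wedge\hat\omega_j^2\ge\tr(h_j\,iF_K)\wedge\hat\omega_j^2 .
\]
So $\tr h_j$ is subharmonic on $U$ and attains its maximum on $\hat X\setminus U$. Near this compact subset of $M$ the metrics $\hat\omega_j$ converge, and the local maximum principle \cite[Theorem 9.20]{GT} gives $m_j\le C\int_{\hat X}\tr h_j\,\omega^3$. Since $\tr h_j\le m_j$, there is a $c>0$ such that
\begin{equation}\label{large}
\operatorname{Vol}_\omega\{\tr h_j\ge c\,m_j\}\ge c\qquad\text{for all large }j.
\end{equation}

For $\tau>0$ consider $q=h_j(h_j+\tau)^{-1}$, which satisfies $0<q<I$. Since $\int_0^\infty\lambda(\lambda+\tau)^{-2}d\tau=1$ for each eigenvalue $\lambda$ of $h_j$, we have $\int_0^\infty\tr\bigl(q(I-q)\bigr)\,d\tau/\tau=r$ at every point. Averaging over $1\le\tau\le m_j$, we find $\tau_j$ in this interval for which $q_j=h_j(h_j+\tau_j)^{-1}$ satisfies
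\begin{equation}\label{almost}
\int_{\hat X}\tr\bigl(q_j(I-q_j)\bigr)\,\omega^3\le\frac{C}{\log m_j}\longrightarrow0 .
\end{equation}

Differentiating $q_j=I-\tau_j(h_j+\tau_j)^{-1}$ gives $h_j^{-1}\partial h_j=q_j^{-1}\,\partial q_j\,(I-q_j)^{-1}$. Put $B_j=q_j^{-1/2}\,\partial q_j\,(I-q_j)^{-1/2}$. Multiply \eqref{hym} by $q_j$, take the trace and integrate by parts, using $d\hat\omega_j^2=0$. The result is
\begin{equation}\label{energy}
\int_{\hat X}i\tr(B_j\wedge B_j^*)\wedge\hat\omega_j^2=-\int_{\hat X}\tr(q_j\,iF_K)\wedge\hat\omega_j^2 .
\end{equation}
The right side is bounded, because $F_K$ has compact support in $M$. Also
\[
|\partial q_j|\le|B_j|,\qquad |\partial q_j\cdot q_j|\le|B_j|\,\bigl(\tr q_j(I-q_j)\bigr)^{1/2}.
\]
So a subsequence of $q_j$ converges to some $q$, weakly in $L^2_{1,\loc}(M)$ and almost everywhere. By \eqref{almost}, $q=q^*=q^2$ and $\partial q\cdot q=0$.

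The integer-valued function $\tr q\in L^2_{1,\loc}(M)$ is constant. It is nonzero, because $\tau_j\le m_j$ bounds $\tr q_j$ from below on the sets in \eqref{large}. It is less than $r$, because $h_j$ has an eigenvalue at most $1\le\tau_j$ at each point, whence $\tr q_j\le r-\frac12$.

Thus $\Pi=I-q$ is an orthogonal projection in $L^2_{1,\loc}$ with $(I-\Pi)\db\Pi=0$. The regularity theorem of Uhlenbeck and Yau (\cite{UY}; see also \cite{Po}), which is local, states that any such $\Pi$ is almost everywhere the projection onto a saturated coherent subsheaf. We obtain $\F\subset\E|_M$ with $0<\operatorname{rank}\F<r$. Pass to the limit in \eqref{energy}, using lower semicontinuity and $\tr F_K=0$. By \eqref{CW} this yields
\[
\int_MP(\F,K)\wedge\hat\omega_0^2\le0 .
\]
The currents $S=P(\F,H)$ and $T=P(\F,K)$ differ by an exact current, and by \eqref{CW} they satisfy (ii) and (iii) of Proposition \ref{compare}. Hence $\int_MS\wedge\omega^2\le0$. Since $F_H\wedge\omega^2=0$, formula \eqref{CW} shows that the $H$-orthogonal projection onto $\F$ is parallel. This contradicts Lemma \ref{rigid}.
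\end{proof}

As $\det h_a=1$, we now have $C^{-1}K\le H_a\le CK$ on $\hat X$ for small $a$. Take any sequence $a_j\downarrow0$. By (B3) and Lemma \ref{interior} below, applied in local holomorphic frames, a subsequence of $H_{a_j}$ converges in $C^\infty_{\loc}(M)$ to a metric $H_0$. It satisfies $F_{H_0}\wedge\hat\omega_0^2=0$, and Theorem \ref{main1} is proved. \qed

\subsection{Interior bounds}

The next lemma is standard, and we include a proof because our base metrics vary and are not K\"ahler. The rescaling argument is Donaldson's \cite{Do}; see \cite[Section 2]{Kl} for a similar use of it.

\begin{lemma}\label{interior}
Let $g_j$ be Hermitian metrics on a ball in $\mathbb C^3$ converging smoothly to a Hermitian metric. Let $G_j$ be smooth Hermitian matrix functions with $C^{-1}I\le G_j\le CI$ and
\[
g_j^{k\bar l}\,\partial_k\partial_{\bar l}G_j=g_j^{k\bar l}\,\partial_{\bar l}G_j\,G_j^{-1}\,\partial_kG_j .
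\]
Then the sequence $G_j$ is bounded in $C^\infty_{\loc}$.
\end{lemma}

\begin{proof}
By the $L^p$ and Schauder estimates it suffices to bound the gradients locally. Otherwise, on some smaller closed ball $B$, the maximum of $\operatorname{dist}(x,\partial B)\,|\nabla G_j(x)|$ tends to infinity along a subsequence. Dilate by the factor $|\nabla G_j(x_j)|$ about a maximum point $x_j$. The rescaled solutions have gradient of norm $1$ at the origin, and at most $2$ on balls whose radii tend to infinity. A subsequence converges in $C^1_{\loc}$ to a nonconstant solution $G$ on $\mathbb C^3$ for a constant metric, which we may take to be Euclidean. It is smooth, and $C^{-1}I\le G\le CI$.

The equation gives $\Delta G\ge0$ and $\Delta(G^{-1})\ge0$ as Hermitian matrices. The averages of a bounded subharmonic function over the balls $\{|x|<R\}$ tend to its supremum as $R\to\infty$. Apply this to $\langle Gv,v\rangle$ for each vector $v$. The averages of $G$ then tend to a matrix $G_\infty$ with $G\le G_\infty$ everywhere, so the averages of $|G-G_\infty|$ tend to zero. Consequently the averages of $G^{-1}$ tend to $G_\infty^{-1}$, and the same principle gives $G^{-1}\le G_\infty^{-1}$. Hence $G=G_\infty$, a contradiction.
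\end{proof}

\section{HYM metrics over $X_t$}

We now prove Theorem \ref{main2}. By Lemma \ref{c1} and Theorem \ref{LY}, it is enough to show that $\E_t$ is stable for small $t\ne0$. Suppose not. Then there are $t_j\to0$ and saturated subsheaves $\F_j\subset\E_{t_j}$, of a fixed rank $p$ with $0<p<r$, such that
\begin{equation}\label{destab}
\deg_{\tilde\omega_j}\F_j\ge0,\qquad\text{where }\tilde\omega_j=\tilde\omega_{t_j}.
\end{equation}

\subsection{The limit current}

Call a smooth metric $K$ on $\tilde\E|_{\X^*}$ \emph{admissible} if, on some neighborhood $\V$ of the nodes,
\[
|v|_K^2=\sum_k|s_k(v)|^2
\]
for finitely many holomorphic sections $s_k$ of the dual of $\tilde\E$. Such metrics exist: take generators of the dual sheaf near each node and use a partition of unity. In the setting of \cite{Ch}, a metric which is constant in a holomorphic frame near each node will do.

For admissible $K$, the function $|\sigma|_K^2$ in the definition of $P(\F_j,K)$ is, on $\V$, a sum of squared moduli of holomorphic functions. Therefore
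\begin{equation}\label{sign}
P(\F_j,K)\ge0\qquad\text{on }X_{t_j}\cap\V .
\end{equation}

\begin{lemma}\label{limit}
Let $K$ be admissible. The currents $P_j=P(\F_j,K)$ have uniformly bounded mass on each compact subset of $M$. Every weak limit $T$ is a closed real $(1,1)$-current on $M$ with $T\ge0$ near $\Gamma$ and $\int_MT\wedge\hat\omega_0^2\le0$.
\end{lemma}

\begin{proof}
Let $\varphi\in C_c^\infty(M)$ satisfy $0\le\varphi\le1$, with $\varphi=1$ on the set $L$ of \eqref{cover}. For large $j$ it is a function on $X_{t_j}$, and $(1-\varphi)P_j\ge0$ by \eqref{sign}. So \eqref{degree} and \eqref{destab} give
\begin{equation}\label{drop}
\int\varphi\,P_j\wedge\tilde\omega_j^2\le\int_{X_{t_j}}P_j\wedge\tilde\omega_j^2\le0 .
\end{equation}
On the support of $\varphi$ we have $P_j+C\tilde\omega_j\ge0$, by \eqref{CW} and (B2). The mass of a positive current is controlled by its trace, so \eqref{drop} bounds the mass of $\varphi P_j$. Since $\varphi$ can be taken equal to $1$ on any compact set, the first claim follows.

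A weak limit $T$ is closed. Because the complex structures converge, it is of type $(1,1)$, and by \eqref{sign} it is nonnegative on $M\cap\V$. By (B2) and the mass bound, \eqref{drop} gives $\int\varphi\,T\wedge\hat\omega_0^2\le0$. Now let $\varphi$ increase to $1$.
\end{proof}

\subsection{Proof of the second main theorem}

Fix an admissible $K$. Extend $H|_M$ in any way to a smooth metric on $\tilde\E|_{\X^*}$, again called $H$. On each compact subset of $\X^*$ it agrees with some admissible metric. By Lemma \ref{limit} we may therefore pass to a subsequence along which
\[
P(\F_j,K)\to T,\qquad P(\F_j,H)\to S
\]
weakly on $M$, where $S$ is also a closed real $(1,1)$-current with measure coefficients.

Let $\nabla_j$ and $\Theta_j$ be the Chern connection and curvature of $(\E_{t_j},H)$, and let $\Pi_j$ be the $H$-orthogonal projection onto $\F_j$. Then $\nabla_j\to\nabla_H$ and $\Theta_j\to F_H$ locally uniformly on $M$. By \eqref{CW},
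\begin{equation}\label{CWj}
P(\F_j,H)=i\tr(\partial\Pi_j\wedge\db\Pi_j)-\tr(\Pi_j\,i\Theta_j).
\end{equation}

We check the hypotheses of Proposition \ref{compare}. The difference $P(\F_j,H)-P(\F_j,K)$ is exact on $X_{t_j}$, and a closed $4$-form with compact support in $M$ is a closed form on $X_{t_j}$ for large $j$. This gives (i). The curvature $F_H$ is bounded on the compact manifold $\hat X$, so \eqref{CWj} gives (ii). Condition (iii) is part of Lemma \ref{limit}. We conclude that
\begin{equation}\label{nonpos}
\int_MS\wedge\omega^2=\int_MT\wedge\hat\omega_0^2\le0 .
\end{equation}

On the other hand, $\Theta_j\wedge\omega^2\to F_H\wedge\omega^2=0$ locally uniformly. The $(2,2)$-part of $\omega^2$ for the complex structure of $X_{t_j}$ converges locally uniformly to the positive form $\omega^2$. Hence \eqref{CWj} shows that, for every nonnegative $\varphi\in C_c^\infty(M)$,
\[
\int\varphi\,S\wedge\omega^2\ \ge\ c\,\limsup_{j\to\infty}\int\varphi\,|\nabla_j\Pi_j|^2\,\omega^3 .
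\]
In particular the measure $S\wedge\omega^2$ is nonnegative. By \eqref{nonpos} it vanishes, and so $\nabla_j\Pi_j\to0$ in $L^2_{\loc}(M)$.

The $\Pi_j$ are bounded. By Rellich's theorem, a subsequence converges in $L^2_{\loc}(M)$ to an endomorphism $\Pi$ with
\[
\Pi^2=\Pi,\qquad\tr\Pi=p,\qquad\nabla_H\Pi=0 .
\]
Since $0<p<r$, this contradicts Lemma \ref{rigid}. Theorem \ref{main2} is proved. \qed

\medskip
\noindent\textbf{Remark.} Suppose that $\hat X$ has finite fundamental group and that $\omega$ is Ricci-flat. Then $T^{1,0}\hat X$ is irreducible and HYM, and the relative tangent sheaf of $\X\to\Delta$ is a smoothing in the sense of Section \ref{s:conifold}. Theorem \ref{main2} then gives a HYM metric on $T^{1,0}X_t$. This is the existence statement in \cite[Theorem 1.1]{CPY}, without the estimates proved there.

\end{document}
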